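\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\beer}{b}
\DeclareMathOperator{\conv}{c}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\let\leq\leqslant
\let\geq\geqslant

\title{Almost convex subsets, the indices of convexity, and Danzer's problem}
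\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-index of convexity $\beer_k(S)$ of a set $S\subseteq\bbR^d$ is the probability that $k+1$ random points of $S$ span a simplex inside $S$, and $\beer_1(S)$ is the Beer index.
The convexity ratio $\conv(S)$ is the relative measure of the largest convex subset of $S$.
Balko, Jel\'inek, Valtr, and Walczak proved that $\beer_1(S)=O(\conv(S))$ for simply connected planar sets and that $\beer_d(S)=O(\conv(S))$ for all sets.
For $k<d$, no such bound holds in general.

We show that no topological assumption is needed if a small part of the convex set may lie outside $S$.
Let $\conv_\eta(S)$ be the relative measure of the largest convex set that $S$ fills up to an $\eta$-fraction.
Then $\beer_{d-1}(S)=O(\eta^{-2}\conv_\eta(S))$ for every set $S$.
Moreover, in every dimension, $\conv_\eta(S)$ is bounded from below by a polynomial in $\eta$ and the Beer index.

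We use the first result to answer, up to Danzer's problem, the question whether the linear bound on $\beer_d(S)$ is tight.
It is tight if and only if some set of finite density meets every convex body of volume one in $\bbR^d$.
We also give a nearly sharp quantitative form of this equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$, and let $\lambda$ denote Lebesgue measure in the space under consideration.
Consider a set $S\subseteq\bbR^d$ with $0<\lambda(S)<\infty$.
For $1\leq k\leq d$, let $\Simp_k(S)$ consist of the tuples $(A_0,\dotsc,A_k)$ whose convex hull lies in $S$.
If this set is measurable, then the \emph{$k$-index of convexity} of $S$ is
\[
\beer_k(S)=\frac{\lambda(\Simp_k(S))}{\lambda(S)^{k+1}}.
\]
Whenever we write $\beer_k(S)$, we assume that it is defined.
The number $\beer(S)=\beer_1(S)$ is the \emph{Beer index} of $S$.
The \emph{convexity ratio} $\conv(S)$ is the supremum of $\lambda(K)/\lambda(S)$ over the convex sets $K\subseteq S$.

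Deleting a countable dense set from $S$ brings $\conv(S)$ down to zero and changes none of $\beer_1(S),\dotsc,\beer_{d-1}(S)$.
We therefore introduce a version of the convexity ratio that ignores null sets.
For $\eta\in(0,1)$, we say that $S$ \emph{$\eta$-fills} a bounded convex set $K$ if $\lambda(K\setminus S)\leq\eta\lambda(K)$.
We let $\conv_\eta(S)$ be the supremum of $\lambda(K)/\lambda(S)$ over all $K$ that $S$ $\eta$-fills.

\subsection{Previous results}

The index $\beer(S)$ goes back to Beer \cite{Bee73}.
Cabello et al.\ \cite{CCK17} bounded it in terms of $\conv(S)$ for simple polygons and conjectured a linear bound.
Balko, Jel\'inek, Valtr, and Walczak confirmed the conjecture and introduced the higher indices.

\begin{theorem}[{\cite[Theorems 1.3, 1.5, and 1.6]{BJVW17}}]\label{thm:old}
Every simply connected set $S\subseteq\bbR^2$ satisfies $\beer(S)\leq180\conv(S)$.
Every set $S\subseteq\bbR^d$ satisfies $\beer_d(S)=O(\conv(S))$.
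For every small $\eps>0$, some set $S\subseteq\bbR^d$ has $\conv(S)\leq\eps$ and $\beer_d(S)=\Omega(\eps/\log(1/\eps))$.
\end{theorem}

We address two questions from their paper.
The first is what a large Beer index implies for a set without simple connectivity.
Das et al.\ \cite{DJK26} recently showed that a planar set with large Beer index contains the boundary of a large triangle.
Their statement does not say how much of the triangle belongs to the set.

The second question is whether the logarithmic gap in Theorem~\ref{thm:old} can be closed.
Let $N_d(\eps)$ be the least size of a set that meets every convex subset of $(0,1)^d$ of measure greater than $\eps$, and put
\[
\kappa_d(\eps)=\eps N_d(\eps)\qquad(0<\eps<1).
\]
The $\eps$-net theorem \cite{HaW87} and John's ellipsoid theorem give $\kappa_d(\eps)=O(\log(2/\eps))$; see \cite[Section 3.2]{BJVW17}.
The \emph{Danzer--Rogers problem} asks whether $\kappa_d$ is bounded.
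It is the finite form of a problem that Danzer posed in 1965: is there a set that meets every convex set of volume one and has only $O(T^d)$ points in the ball of radius $T$ about the origin?
We call such a set a \emph{Danzer set of finite density}.

\begin{theorem}[{Solomon and Weiss \cite[Theorem 1.4]{SoW16}}]\label{thm:SW}
A Danzer set of finite density exists in $\bbR^d$ if and only if $\kappa_d$ is bounded.
\end{theorem}

Solomon and Weiss state the finite problem for boxes, which is equivalent by John's theorem.
See \cite{Adi22} for a survey, and \cite{BaW71,PaT12} for negative answers to restricted and modified versions of the problem.
Balko et al.\ noted that a positive answer to the Danzer--Rogers problem would make their linear bound tight in the plane.
Their argument gives no implication in the other direction.

\subsection{Terminology and notation}

We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\leq CY$ for a constant $C$ depending only on $d$.
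The words ``constant'', ``bounded'', and ``sufficiently small'' allow the same dependence.
Outer measure is denoted by $\lambda^*$.
We write $\Seg(S)$ for $\Simp_1(S)$, and $\Vis(x)$ for the set of points $y$ with $(x,y)\in\Seg(S)$.
The operators $\Conv$ and $\Aff$ give the convex hull and the affine hull.
The Fourier transform has the kernel $e^{-i\xi\cdot x}$, and $\sinc t=(\sin t)/t$.

\subsection{Results}

Our first result is a linear bound that holds for all sets.

\begin{theorem}\label{thm:linear}
For every $d\geq2$, there is a constant $C$ such that every set $S\subseteq\bbR^d$ and every $\eta\in(0,1)$ satisfy
\[
\beer_{d-1}(S)\leq C\eta^{-2}\conv_\eta(S).
\]
\end{theorem}

For instance, any planar set of area one and Beer index $\beta$ occupies $99\%$ of some convex set of area $\Omega(\beta)$.
This order is best possible.
Take $n$ unit discs whose centers lie on a line at spacing $20$, so that $\beer(S)=1/n$.
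Suppose a convex set meets $j\geq2$ of the discs, and its largest intersection with one disc has area $\mu>0$.
It has a chord of length at least $18(j-1)$ and width at least $\mu/2$, so its area exceeds $2j\mu$.
Hence $\conv_\eta(S)\leq2/n$ for $\eta\leq1/2$.

In higher dimensions, the Beer index alone already forces a large almost convex subset.

\begin{theorem}\label{thm:polynomial}
For every $d\geq2$, there is a constant $C$ such that every set $S\subseteq\bbR^d$ and every $\eta\in(0,1)$ satisfy
\[
\conv_\eta(S)\geq\frac1C\,\eta^{2(d-1)}\beer(S)^C.
\]
\end{theorem}

Since $\beer_k(S)\leq\beer(S)$, this applies to each of the higher indices too.

For the second question, let $B_d(\eps)$ be the supremum of $\beer_d(S)$ over all sets $S\subseteq\bbR^d$ with $\conv(S)\leq\eps$.
We show that $B_d$ is governed by the Danzer--Rogers function.

\begin{theorem}\label{thm:danzer}
For every $d\geq2$, there is a constant $C$ such that for all $\eps\in(0,1)$,
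\[
\frac{\eps}{2\kappa_d(\eps)}\leq B_d(\eps)\leq C\eps\,\frac{\log(2+\kappa)}{\kappa},\qquad\text{where }\kappa=\kappa_d(\eps^{1/12}).
\]
\end{theorem}

The lower bound follows from \cite{BJVW17}, and the upper bound is new.
The factor $\log(2+\kappa)$ is at most of order $\log\log(1/\eps)$.

\begin{corollary}\label{cor:danzer}
For every $d\geq2$, exactly one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\bbR^d$ contains a Danzer set of finite density, and $B_d(\eps)=\Theta(\eps)$ as $\eps\to0$;
\item $\bbR^d$ contains no Danzer set of finite density, and $B_d(\eps)=o(\eps)$ as $\eps\to0$.
\end{enumerate}
\end{corollary}

Thus no set, however complicated, attains the linear bound unless a cube with finitely many points removed does.
We have not been able to decide which alternative holds.
Danzer's problem, and with it the exact order of $B_d$, remains open.

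Theorems \ref{thm:linear}, \ref{thm:polynomial}, and \ref{thm:danzer} are proved in Sections \ref{sec:linear}, \ref{sec:polynomial}, and \ref{sec:danzer}, respectively.
Section~\ref{sec:open} lists open problems.

\section{Bounding the \texorpdfstring{$(d-1)$}{(d-1)}-index of convexity}\label{sec:linear}

The idea is to thicken each $(d-1)$-simplex in $S$ to a box of a prescribed volume.
If $S$ does not almost fill the box, then the indicator of $S$ has different averages over the box and over its middle section.
Plancherel's theorem shows that this happens for few simplices.

This is the classical $L^2$ smoothing of the Radon transform, used for instance by Falconer \cite{Fal80}.
The additional work is to sum over simplices of all sizes and shapes without any loss.
Christ's description of quasiextremals for a Radon-like transform \cite{Chr11} is related in spirit; it yields sets of polynomially small density rather than density close to one.

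\subsection{Regular tuples and their boxes}

We order the vertices of a simplex greedily, following \cite[Section 3.1]{BJVW17}.
Let $(A_0,\dotsc,A_k)$ be affinely independent.
Put $v_j=A_j-A_0$, let $e_1,\dotsc,e_k$ be the Gram--Schmidt orthonormalization of $v_1,\dotsc,v_k$, and put $h_i=v_i\cdot e_i$.
The tuple is \emph{regular} if, whenever $1\leq i\leq j\leq k$, the distance from $A_j$ to $\Aff\{A_0,\dotsc,A_{i-1}\}$ is at most $h_i$.
Every affinely independent tuple has a regular permutation, and an initial part of a regular tuple is regular.
A regular tuple satisfies
\begin{equation}\label{eq:regular}
h_1\geq\dotsb\geq h_k\qquad\text{and}\qquad|v_j\cdot e_i|\leq h_i\quad\text{for all }i,j.
\end{equation}

Now let $F=(A_0,\dotsc,A_{d-1})$ be a regular $d$-tuple with centroid $O$.
Put $w=h_1\dotsm h_{d-1}$, and let $e_d$ complete $e_1,\dotsc,e_{d-1}$ to a positively oriented orthonormal basis.
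For $a>0$, define an affine map of determinant $a$ by
\[
\Phi_{F,a}(x)=O+\sum_{i<d}x_ih_ie_i+x_d\frac awe_d.
\]
In the coordinates $x_1,\dotsc,x_{d-1}$, the vectors $v_j$ form a triangular matrix with unit diagonal and entries in $[-1,1]$.
Its inverse is bounded.
Hence there is a constant $\sigma\in(0,1)$ such that
\begin{equation}\label{eq:sigma}
\Phi_{F,a}\bigl([-2\sigma,2\sigma]^{d-1}\times\{0\}\bigr)\subseteq\Conv F.
\end{equation}
We put $U=[-\sigma,\sigma]^d$ and
\[
\Bx_a(F)=\Phi_{F,a}(U),\qquad\Mid(F)=\Phi_{F,a}\bigl([-\sigma,\sigma]^{d-1}\times\{0\}\bigr).
\]
Then $\lambda(\Bx_a(F))=(2\sigma)^da$.
By \eqref{eq:regular} and \eqref{eq:sigma}, the set $\Mid(F)$ and its translates $\Mid(F)+\sigma v_j$ lie in $\Conv F$.

\subsection{Proof of Theorem \ref{thm:linear}}

We prove a stronger statement, which is needed again in Section~\ref{sec:danzer}.

\begin{lemma}\label{lem:fill}
Let $S\subseteq\bbR^d$ have finite measure, let $a>0$, and let $\eta\in(0,1)$.
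Let $\mathcal E$ be the set of regular $d$-tuples $F$ such that $\Conv F\subseteq S$ and $S$ does not $\eta$-fill $\Bx_a(F)$.
Then
\[
\lambda^*(\mathcal E)\lesssim\eta^{-2}a\,\lambda(S)^{d-1}.
\]
\end{lemma}

\begin{proof}
Adding a null set to $S$ can only enlarge $\mathcal E$, so we may assume that $S$ is Borel.
We describe $F$ by its centroid $O$, the sequence $v=(v_1,\dotsc,v_{d-2})$, and the vector $u=v_{d-1}$.
This change of variables preserves measure.
Define
\[
f_v(x)=1_S(x)\prod_{j=1}^{d-2}1_S(x+\sigma v_j).
\]
For $d=2$, the sequence $v$ is empty and $f_v=1_S$.
Fubini's theorem gives
\begin{equation}\label{eq:fv}
\int\|f_v\|_2^2\,dv=\sigma^{-d(d-2)}\lambda(S)^{d-1}.
\end{equation}

Let $D(F)$ be the average of $f_v$ over $\Mid(F)$ minus its average over $\Bx_a(F)$.
If $\Conv F\subseteq S$, then $f_v=1$ on $\Mid(F)$.
Since $f_v\leq1_S$, we have $D(F)>\eta$ for every $F\in\mathcal E$.

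For fixed $v$ and $u$, the function $O\mapsto D(F)$ is obtained from $f_v$ by the Fourier multiplier
\[
m_{v,u}(\xi)=\Bigl(1-\sinc\frac{\sigma a\,\xi\cdot e_d}{w}\Bigr)\prod_{i<d}\sinc(\sigma h_i\,\xi\cdot e_i).
\]
Fix $v$ and $\xi$.
Let $V$ be the span of $v$, and put $w'=h_1\dotsm h_{d-2}$, which depends only on $v$.
Let $y$ and $\zeta$ be the orthogonal projections of $u$ and $\xi$ to the plane $V^\perp$.
Then $y=h_{d-1}e_{d-1}$, $w=w'|y|$, and $e_d\in V^\perp$.
If $\zeta=0$, then $m_{v,u}(\xi)=0$.
Otherwise,
\[
|m_{v,u}(\xi)|^2\lesssim\min\Bigl\{1,\frac1{|\zeta\cdot y|^2}\Bigr\}\min\Bigl\{1,\frac{a^2|\zeta|^2}{w'^2|y|^2}\Bigr\}.
\]
Write $y=(s,t)$ in orthonormal coordinates in which $\zeta\cdot y=|\zeta|t$, and use $|y|\geq|s|$.
The integral of the right side over $y$ is then at most
\[
\int_\bbR\min\Bigl\{1,\frac1{|\zeta|^2t^2}\Bigr\}dt\int_\bbR\min\Bigl\{1,\frac{a^2|\zeta|^2}{w'^2s^2}\Bigr\}ds=\frac4{|\zeta|}\cdot\frac{4a|\zeta|}{w'}=\frac{16a}{w'}.
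\]
By \eqref{eq:regular}, the projection of $u$ to $V$ lies in a box of $(d-2)$-dimensional measure $2^{d-2}w'$.
So the integral of $|m_{v,u}(\xi)|^2$ over all $u$ that make $F$ regular is $\lesssim a$, uniformly in $v$ and $\xi$.

Plancherel's theorem and \eqref{eq:fv} now yield
\[
\int_{F\text{ regular}}D(F)^2\,dF\lesssim a\int\|f_v\|_2^2\,dv\lesssim a\lambda(S)^{d-1}.
\]
The lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Choose any $a$ with $(2\sigma)^da>\conv_\eta(S)\lambda(S)$.
Then $S$ does not $\eta$-fill any of the boxes $\Bx_a(F)$, so every regular tuple in $\Simp_{d-1}(S)$ belongs to $\mathcal E$.
Affinely dependent tuples form a null set.
Therefore $\lambda(\Simp_{d-1}(S))\leq d!\,\lambda^*(\mathcal E)\lesssim\eta^{-2}a\lambda(S)^{d-1}$.
It remains to take the infimum over $a$ and divide by $\lambda(S)^d$.
\end{proof}

\section{The Beer index in general dimension}\label{sec:polynomial}

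For segments in $\bbR^d$ with $d\geq3$, the multiplier estimate above fails unless the segments are confined to a bounded region.
So we first find one parallelepiped that contains many of them.
The tool is additive combinatorics, which applies because $S$ contains the midpoints of many pairs of its points.
Bourgain \cite{Bou99} used midpoints in this way for the Kakeya problem.

In this section, $\gamma\in(0,1]$ is a parameter.
We write $X\preceq Y$, or $Y\succeq X$, if $X\leq C\gamma^{-C}Y$ for a constant $C$.
We postpone the proof of the next lemma to Section~\ref{ssec:local}.

\begin{lemma}\label{lem:local}
Let $S\subseteq\bbR^d$ be compact, with $\lambda(S)\leq1$ and $\lambda(\Seg(S))\geq\gamma$.
Then there is a parallelepiped $P$ with $\lambda(P)\preceq1$ and $\lambda(\Seg(S)\cap P^2)\succeq1$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:polynomial}}

We may assume that $\lambda(S)=1$ and $\beer(S)>0$.
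Put $\gamma=\beer(S)/2$.
Take a compact subset of $\Seg(S)$ of measure at least $\gamma$, and replace $S$ by the union of the corresponding segments.
The new set is a compact subset of the old one.
It suffices to show that it $\eta$-fills a convex set of measure $\succeq\eta^{2(d-1)}$.

Apply Lemma~\ref{lem:local}, and note that its second conclusion forces $\lambda(P)\succeq1$.
We may therefore map $P$ affinely onto $[0,1]^d$ and argue in the new coordinates.
There, the pairs $(A,B)\in\Seg(S)$ inside the cube have measure $2\vartheta$ for some $\vartheta\succeq1$.
For a small constant $c$, those with $|B-A|\geq c\vartheta$ have measure at least $\vartheta$.

Let $f$ be the indicator of $S\cap[-1,2]^d$, and let $\delta\in(0,1)$.
For distinct points $A,B$ of the cube, consider the right circular cylinder of radius $\delta$ with axis $AB$.
Let $D(A,B)$ be the average of $f$ over the segment minus its average over the cylinder.
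For fixed $u=B-A$, this is a function of the midpoint, given by a Fourier multiplier $m_u$ applied to $f$, and
\[
|m_u(\xi)|\lesssim\min\{1,|\xi\cdot u|^{-1}\}\min\{1,\delta|\xi|\}.
\]
Hence $\int_{|u|\leq\sqrt d}|m_u(\xi)|^2du\lesssim|\xi|^{-1}\min\{1,\delta^2|\xi|^2\}\leq\delta$.
By Plancherel's theorem, $\int D^2\lesssim\delta$.

Take $\delta=c'\eta^2\vartheta$ with a small constant $c'$.
Then the pairs with $D(A,B)>\eta$ have measure less than $\vartheta$.
So some $(A,B)\in\Seg(S)$ in the cube has $|B-A|\geq c\vartheta$ and $D(A,B)\leq\eta$.
Its cylinder is $\eta$-filled by $S$ and has measure $\gtrsim\vartheta\delta^{d-1}\succeq\eta^{2(d-1)}$.\qed

\subsection{Proof of Lemma \ref{lem:local}}\label{ssec:local}

We use Pl\"unnecke's inequality in the following form \cite[Chapter 6]{TaV06}.
If $A\subseteq\mathbb Z^d$ is finite and $|A-A|\leq M|A|$, then the $d$-fold sumset satisfies $|A+\dotsb+A|\leq M^d|A|$.

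For a compact set $Y$ of positive measure, apply this to $A_n=\{z\in\mathbb Z^d\colon(z+[0,1]^d)/n\text{ meets }Y\}$.
We have $|A_n|/n^d\to\lambda(Y)$ and $\limsup|A_n-A_n|/n^d\leq\lambda(Y-Y)$.
Also, $Y+\dotsb+Y$ is covered by $|A_n+\dotsb+A_n|$ cubes of side $d/n$.
Thus
\begin{equation}\label{eq:plunnecke}
\lambda(\underbrace{Y+\dotsb+Y}_{d})\lesssim\Bigl(\frac{\lambda(Y-Y)}{\lambda(Y)}\Bigr)^d\lambda(Y).
\end{equation}

\subsubsection*{A subset with a small sumset}
This step is Gowers's proof of the Balog--Szemer\'edi theorem \cite{Gow98}.
Let $S_1=\{y\in S\colon\lambda(\Vis(y))\geq\gamma/2\}$ and $W_x=\Vis(x)\cap S_1$.
Then $\int_S\lambda(W_x)\,dx\geq\gamma/2$, and so $\int_S\lambda(W_x)^2dx\geq\gamma^2/4$.

Put $\theta=\gamma^2/64$, and call $(y,p)\in S^2$ \emph{poor} if $\lambda(\Vis(y)\cap\Vis(p))<\theta$.
Let $\pi(x)$ be the measure of the poor pairs in $W_x^2$.
Then $\int_S\pi(x)\,dx\leq\theta$, so some $x$ satisfies $\lambda(W_x)^2-8\pi(x)\geq\gamma^2/8$.
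Write $W=W_x$ for this $x$; we have $\lambda(W)\geq\gamma/3$.
At least half of the points of $W$ form a poor pair with at most a quarter of $W$.
Let $Y$ be a compact set of such points with $\lambda(Y)\geq\gamma/7$.

Let $T=\{2z\colon z\in S\}$ and $g(z)=\lambda(T\cap(T+z))$.
If $x'$ sees both $y$ and $p$, then $x'+y$ and $x'+p$ lie in $T$.
So $g(y-p)=g(p-y)\geq\theta$ whenever $(y,p)$ is not poor.
For $y,y'\in Y$, at least half of the points $p\in W$ form a poor pair with neither of them.
This gives $(g*g)(y-y')\geq\theta^2\gamma/6$.
Since $\int g*g=\lambda(T)^4\leq2^{4d}$, we obtain $\lambda(Y-Y)\preceq1$.
By \eqref{eq:plunnecke}, the $d$-fold sumset of $Y$ has measure $\preceq1$.

\subsubsection*{A parallelepiped for each viewpoint}
As $Y\subseteq S_1$, the pairs $(x,y)\in\Seg(S)$ with $y\in Y$ have measure at least $\gamma^2/14$.
For $x\in S$ and a unit vector $e$, take the longest segment in $S$ that starts at $x$ in direction $e$.
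Let $R(x,e)$ be its length, and let $\ell(x,e)$ be the length of its intersection with $Y$.
Put $\rho=\gamma^2/28$.
Let $Y_x$ consist of the points $y\in\Vis(x)\cap Y$, $y\neq x$, whose direction $e$ from $x$ satisfies $\ell(x,e)\geq(\rho/d)R(x,e)$.
In polar coordinates,
\[
\lambda\bigl((\Vis(x)\cap Y)\setminus Y_x\bigr)\leq\frac\rho d\int R(x,e)^d\,de=\rho\lambda(\Vis(x))\leq\rho.
\]
Therefore $\int_S\lambda(Y_x)\,dx\geq\rho$.

If $y_1,\dotsc,y_d\in Y_x$, then each set $\{t\colon x+t(y_i-x)\in Y\}$ has length at least $\rho/d$.
So the $d$-fold sumset of $Y$ has measure at least $(\rho/d)^d|\det(y_1-x,\dotsc,y_d-x)|$.
Hence all these determinants are $\preceq1$.
When $\lambda(Y_x)>0$, choose $y_1,\dotsc,y_d$ so that the absolute value of the determinant is at least half of its supremum.
By Cramer's rule, $Y_x\cup\{x\}$ lies in
\[
P_x=x+\sum_{i=1}^d[-2,2](y_i-x),\qquad\text{and}\qquad\lambda(P_x)\preceq1.
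\]

\subsubsection*{A common parallelepiped}
Let $X=\{x\in S\colon\lambda(Y_x)\geq\rho/2\}$, so that $\int_X\lambda(Y_x)\,dx\geq\rho/2$.
By the Cauchy--Schwarz inequality, $\iint_{X^2}\lambda(Y_x\cap Y_{x'})\,dx\,dx'\geq\rho^2/4$.
So there are $x_0\in X$ and $X_0\subseteq X$ such that $\lambda(X_0)\geq\rho^2/8$ and $\lambda(Y_x\cap Y_{x_0})\geq\rho^2/8$ for all $x\in X_0$.

For $x\in X_0$, the convex set $P_x\cap P_{x_0}$ takes up a fraction $\succeq1$ of $P_x$.
If $P_x$ is mapped onto the unit cube, the image of this intersection therefore contains a ball of radius $\succeq1$.
It follows that all $P_x$ with $x\in X_0$ lie in one dilate $P$ of $P_{x_0}$, with ratio $\preceq1$.
The pairs $(x,y)$ with $x\in X_0$ and $y\in Y_x$ belong to $\Seg(S)\cap P^2$ and have measure at least $\rho^3/16$.\qed

\section{The \texorpdfstring{$d$}{d}-index of convexity and Danzer sets}\label{sec:danzer}

We begin with an outline.
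Suppose that $\lambda(S)=1$ and $\conv(S)\leq\eps$.
The complement of $S$ meets every convex set of measure greater than $\eps$.
If $\kappa_d$ is large, it must therefore contain many well-separated points in every box.
A second-moment estimate then shows that, inside any one box, few thin slabs avoid it (Lemma~\ref{lem:slab}).
Since $S$ may be scattered over space in an arbitrary way, we must add up these local estimates, and Lemma~\ref{lem:fill} lets us do so with only a constant loss (Lemma~\ref{lem:global}).

First we note that $\kappa_d$ is almost monotone.

\begin{observation}\label{obs:monotone}
If $0<\eps\leq\eps_1<1$, then $\kappa_d(\eps)\geq2^{-d}\kappa_d(\eps_1)$.
In particular, $\kappa_d(\eps)$ is either bounded or tends to infinity as $\eps\to0$.
\end{observation}

\begin{proof}
Let $m$ be the largest integer with $m^d\eps\leq\eps_1$.
Cutting the cube into $m^d$ open subcubes gives $N_d(\eps)\geq m^dN_d(m^d\eps)\geq m^dN_d(\eps_1)$.
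Finally, $m^d\eps\geq2^{-d}\eps_1$.
\end{proof}

An oriented hyperplane $\{x\colon u\cdot x=t\}$ is identified with the pair $(u,t)\in\mathbb S^{d-1}\times\bbR$.
Sets of hyperplanes are measured by $du\,dt$.

\begin{lemma}\label{lem:slab}
Let $Q$ be an open unit cube, let $\delta>0$ be sufficiently small, and let $\tau\in(0,1]$.
Suppose that $Z$ meets every convex subset of $Q$ of measure greater than $\delta$.
Consider the hyperplanes $(u,t)$ that meet the concentric cube of side $1/2$ and for which the slab
\[
\Sigma(u,t)=\{x\in Q\colon t\leq u\cdot x\leq t+\tau\}
\]
is disjoint from $Z$.
Their outer measure is
\[
\lesssim\frac{\delta}{\tau\,\kappa_d(\delta^{1/5})}+\delta^{1/(4d)}.
\]
\end{lemma}

For $s>0$, let $\calG_s$ be the set of regular $d$-tuples $F$ such that $S$ contains $\Conv F$ and at least one of the two slabs
\[
\Mid(F)+[0,s/w]\,e_d,\qquad\Mid(F)-[0,s/w]\,e_d.
\]
These slabs have measure $(2\sigma)^{d-1}s$.
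So if $\lambda(S)=1$ and $\conv(S)\leq\eps$, then $\calG_s$ is empty unless $s\lesssim\eps$.

\begin{lemma}\label{lem:global}
Let $\eps>0$ be sufficiently small, and put $\kappa=\kappa_d(\eps^{1/12})$.
If $\lambda(S)=1$ and $\conv(S)\leq\eps$, then $\lambda^*(\calG_s)\lesssim\eps/(s\kappa)$ for every $s>0$.
\end{lemma}

The two lemmas are proved in Sections \ref{ssec:slab} and \ref{ssec:global}.

\subsection{Proofs of Theorem \ref{thm:danzer} and Corollary \ref{cor:danzer}}

\begin{proof}[Proof of Theorem \ref{thm:danzer}]
By \cite[Lemma 3.3]{BJVW17}, removing any $n\geq1$ points from $(0,1)^d$ leaves a set with $\beer_d\geq1/(2n)$.
Removing an optimal set of $N_d(\eps)$ points gives the lower bound.

For the upper bound, we may assume that $\eps$ is sufficiently small, as otherwise $\kappa\lesssim1$ and $B_d(\eps)\leq1\lesssim\eps$.
Let $\lambda(S)=1$ and $\conv(S)\leq\eps$.
Take a regular tuple $(A_0,\dotsc,A_d)\in\Simp_d(S)$, and let $F$ consist of its first $d$ points.

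In the coordinates given by $\Phi_{F,1}$, the first $d-1$ coordinates of $A_d$ lie in $[-2,2]$, and the last one is $\pm wh_d$.
By \eqref{eq:sigma}, for $t\in[0,1]$ the simplex contains $(1-t)([-2\sigma,2\sigma]^{d-1}\times\{0\})+tA_d$.
For $t\leq\sigma/4$, this set contains the copy of $[-\sigma,\sigma]^{d-1}$ at height $\pm twh_d$.
Hence $F\in\calG_s$, where $s$ is the power of two with $s\leq\sigma wh_d/4<2s$.

Given $F$ and $s$, the point $A_d$ lies in a box of measure $\lesssim s$, by \eqref{eq:regular}.
We also have $\lambda^*(\calG_s)\leq1$, because $\calG_s\subseteq S^d$.
Summing over the powers of two $s\lesssim\eps$ and using Lemma~\ref{lem:global}, we get
\[
\beer_d(S)\lesssim\sum_ss\,\lambda^*(\calG_s)\lesssim\sum_s\min\Bigl\{s,\frac\eps\kappa\Bigr\}\lesssim\frac\eps\kappa\log(2+\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:danzer}]
If a Danzer set of finite density exists, then $\kappa_d$ is bounded by Theorem~\ref{thm:SW}.
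Theorems \ref{thm:danzer} and \ref{thm:old} then give $B_d(\eps)=\Theta(\eps)$.
Otherwise, $\kappa_d(\eps)\to\infty$ by Theorem~\ref{thm:SW} and Observation~\ref{obs:monotone}, and Theorem~\ref{thm:danzer} gives $B_d(\eps)=o(\eps)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:slab}}\label{ssec:slab}

Put $m=\lfloor\delta^{-3/(4d)}\rfloor$ and $r=\delta m^{d-1}/2$.
Divide $Q$ into $m^d$ open subcubes.
In each subcube, take an inclusion-maximal set of points of $Z$ with mutual distances at least $r$.

\begin{claim*}
The set taken in a subcube meets every convex subset $K$ of that subcube with $\lambda(K)>2^d\delta$.
\end{claim*}

We may assume that $K$ is open.
Its surface area is at most $2d\,m^{1-d}$.
The inradius of a convex body is at least its volume divided by its surface area, so $K$ contains an open ball of radius $2r$.
Shrink $K$ by the factor $1/2$ towards the center of this ball.
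The result has measure greater than $\delta$, so it contains a point $z\in Z$.
The open ball of radius $r$ about $z$ lies in $K$, and by maximality it contains one of the points taken.
This proves the claim.

So each subcube has at least $n=N_d(2^d\delta m^d)$ such points, and we keep exactly $n$ of them.
For small $\delta$, we have $2^d\delta m^d\leq\delta^{1/5}$.
By Observation~\ref{obs:monotone}, the total number of points kept is
\[
L=nm^d\gtrsim\kappa_d(\delta^{1/5})/\delta.
\]
Let $\nu$ be the uniform probability measure on these points, and let $\mu$ be Lebesgue measure on $Q$.
The signed measure $\omega=\nu-\mu$ gives mass zero to every subcube.

Each hyperplane in the statement has $\nu(\Sigma(u,t))=0$ and $\mu(\Sigma(u,t))\gtrsim\tau$.
So it suffices to bound
\[
E=\frac1{\tau^2}\iint\omega(\Sigma(u,t))^2\,dt\,du=\iint k(|x-y|)\,d\omega(x)\,d\omega(y),
\]
where
\[
k(\varrho)=\frac1{\tau^2}\int_{\mathbb S^{d-1}}\max\{0,\tau-\varrho|u_1|\}\,du.
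\]
This is an energy of the kind used in Kaufman's proof of the projection theorem \cite{Kau68}.
The set $\{u\colon|u_1|\leq b\}$ has measure $\lesssim b$ for all $b>0$.
It follows that $0\leq k(\varrho)\lesssim\min\{1/\tau,1/\varrho\}$ and $|k'(\varrho)|\lesssim\varrho^{-2}$.
We split $E$ according to the subcubes that contain $x$ and $y$.

Suppose that the two subcubes are at distance $\Delta>0$, so that $\Delta\geq1/m$.
On their product, the kernel varies by $\lesssim m^{-1}\Delta^{-2}\leq m^{-1/2}\Delta^{-3/2}$.
Constants integrate to zero there, so the pair contributes $\lesssim m^{-2d}m^{-1/2}\Delta^{-3/2}$.
Since $3/2<d$, all these pairs together contribute $\lesssim m^{-1/2}$.

For equal or touching subcubes, we use $k\geq0$ and $\omega\otimes\omega\leq\nu\otimes\nu+\mu\otimes\mu$.
The measure $\mu\otimes\mu$ contributes $\lesssim m^{1-d}$.
For $\nu\otimes\nu$, fix one of the $L$ points $x$.
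Each of the at most $3^d$ relevant subcubes has at most one point at distance less than $r/2$ from $x$, and these points contribute $\lesssim1/(\tau L)$.
The other points in those subcubes have total mass $\lesssim m^{-d}$, and they contribute
\[
\lesssim\frac{m^{-d}}r=\frac2{\delta m^{2d-1}}\lesssim\delta^{1/8}.
\]
Here we used $\frac34(2-\frac1d)\geq\frac98$.
Altogether, $E\lesssim1/(\tau L)+m^{-1/2}+\delta^{1/8}\lesssim1/(\tau L)+\delta^{1/(4d)}$.\qed

\subsection{Proof of Lemma \ref{lem:global}}\label{ssec:global}

We may assume that $s\lesssim\eps$.
Put $a=\sqrt\eps$.
Let $\calN$ be the set of $d$-tuples in $U^d$ whose projections to the first $d-1$ coordinates span a simplex of $(d-1)$-dimensional measure at least $c_0$.
Here $c_0>0$ is a constant small enough that $\lambda(\calN)>0$.
Put $\eta_0=\lambda(\calN)/(2d\lambda(U)^d)$.

We discard two kinds of tuples from $\calG_s$.
The first are those for which $S$ does not $\eta_0$-fill $\Bx_a(F)$.
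They have outer measure $\lesssim a$, by Lemma~\ref{lem:fill}.
The second are those with $a/w>h_{d-1}$.
In the notation of the proof of Lemma~\ref{lem:fill}, this means $|y|^2<a/w'$.
Given $A_0,\dotsc,A_{d-2}\in S$, the last point is then confined to a set of measure $2^{d-2}\pi a$.
So these tuples also have outer measure $\lesssim a$.
Let $\calG$ be what remains.

For $F\in\calG$, let $\calN(F)$ be the image of $\calN$ under $\Phi_{F,a}$, applied to each point.
By the choice of $\eta_0$,
\[
\lambda(\calN(F)\cap S^d)\geq\tfrac12a^d\lambda(\calN).
\]
Choose a maximal family $F_1,\dotsc,F_J\in\calG$ for which the sets $\calN(F_j)$ are pairwise disjoint.
Since $\lambda(S^d)=1$, we have $J\lesssim a^{-d}$.
Assign every $F\in\calG$ to an index $j$ with $\calN(F)\cap\calN(F_j)\neq\emptyset$.

\begin{claim*}
If $F$ is assigned to $j$, then the affine map $\Phi_{F_j,a}^{-1}\circ\Phi_{F,a}$ and its inverse have bounded coefficients.
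\end{claim*}

Let $T$ be the simplex spanned by a tuple in $\calN(F)\cap\calN(F_j)$, and let $p$ be its $(d-1)$-dimensional measure.
Let $H$ be the Minkowski sum of $T-T$ and the ball of radius $a/p$ about the origin.
Let $\Lambda$ be the linear part of $\Phi_{F,a}$.
We show that $\Lambda^{-1}H$ lies between two balls of constant radii about the origin.

Projecting $T$ to $\Aff F$ gives $p\geq c_0w$.
Since $a/w\leq h_{d-1}\leq\dotsb\leq h_1$, the surface area of $\Bx_a(F)$ is $\lesssim w$, and so $p\lesssim w$.
Thus $a/p$ is within a constant factor of $a/w$, the smallest singular value of $\Lambda$.
Hence $\Lambda^{-1}H$ is bounded and contains a constant multiple of the last coordinate vector.
It also contains the edge vectors of $\Phi_{F,a}^{-1}(T)$.
By the definition of $\calN$, the $d-1$ edge vectors at one vertex and the last coordinate vector have determinant $\gtrsim1$ in absolute value.
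As $\Lambda^{-1}H$ is convex and symmetric, it contains a ball of constant radius.

The same holds for $F_j$ with the same body $H$, which bounds the linear parts of both maps in the claim.
The constant terms are bounded because a vertex of $T$ has its coordinates in $U$ with respect to both $F$ and $F_j$.
This proves the claim.

Fix $j$, and pass to the coordinates given by $\Phi_{F_j,a}$.
This divides all volumes in $\bbR^d$ by $a$.
By the claim, there are positive constants $R$, $\rho$, and $c$ with the following property.
Every $F$ assigned to $j$ lies in the ball of radius $R$ about the origin, and $\Bx_a(F)$ contains the ball of radius $\rho$ about the centroid $O$ of $F$.
Moreover, for one of the two unit normals $u$ of $\Aff F$, the set $S$ contains
\[
\{x\colon|x-O|\leq\rho,\ 0\leq u\cdot(x-O)\leq cs/a\}.
\]

Take a bounded number of open cubes of side $\rho/\sqrt d$ whose concentric half-size cubes cover the ball of radius $R$.
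For each $F$, one of these half-size cubes contains $O$, and then the whole cube lies within distance $\rho$ of $O$.
Rescale each cube to a unit cube, and apply Lemma~\ref{lem:slab} with $Z$ the complement of $S$.
The parameters $\delta$ and $\tau$ are constant multiples of $\eps/a=\sqrt\eps$ and of $s/a$, respectively.
For small $\eps$, we have $\tau\leq1$ and $\delta^{1/5}\leq\eps^{1/12}$.
Using Observation~\ref{obs:monotone}, we see that the hyperplanes $\Aff F$, suitably oriented, form a set of outer measure $\lesssim\varphi$, where
\[
\varphi=\frac\eps{s\kappa}+\eps^{1/(8d)}.
\]

By the Blaschke--Petkantschin formula \cite[Theorem 7.2.7]{ScW08}, the hyperplane spanned by $d$ random points of a ball of constant radius has a bounded density with respect to $du\,dt$.
So the tuples assigned to $j$ have outer measure $\lesssim\varphi$ in the new coordinates, and $\lesssim a^d\varphi$ in the original ones.
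Summing over $j$ and adding the discarded tuples gives
\[
\lambda^*(\calG_s)\lesssim Ja^d\varphi+a\lesssim\frac\eps{s\kappa}+\eps^{1/(8d)}.
\]
The last term is $\lesssim1/\kappa\lesssim\eps/(s\kappa)$, because $\kappa\lesssim\log(2/\eps)$ and $s\lesssim\eps$.\qed

\section{Further remarks and open problems}\label{sec:open}

Lemma~\ref{lem:fill} describes typical segments, and not only the best one.
Let $S$ be a planar set of area one, and let $\theta\in(0,1)$.
Then all but a $\theta$-fraction of the segments in $S$ have their central part on the axis of a rectangle of area $\Omega(\theta\eta^2\beer(S))$ that $S$ $\eta$-fills.

Theorem~\ref{thm:linear} has the right order in the plane for fixed $\eta\leq1/2$.
We do not know the right exponents for $d\geq3$.
A row of $n$ widely spaced unit balls has $\beer_k(S)=n^{-k}$ and $\conv_{1/2}(S)=O(1/n)$.
So for $1\leq k<d$, a bound of the form $\beer_k(S)=O(\conv_{1/2}(S)^\alpha)$ requires $\alpha\leq k$.
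Theorem~\ref{thm:polynomial} gives some $\alpha>0$, and Theorem~\ref{thm:linear} gives $\alpha=1$ for $k=d-1$.

\begin{problem}
For $d\geq3$ and $1\leq k<d$, find the supremum of the admissible exponents $\alpha$.
\end{problem}

The factor $\log(2+\kappa)$ in Theorem~\ref{thm:danzer} arises because slabs of about $\log\kappa$ different thicknesses are treated separately.

\begin{problem}
Can this factor be removed?
\end{problem}

Finally, Corollary~\ref{cor:danzer} offers a way to approach Danzer's problem from the positive side.
It would be enough to construct any sets $S_n$ with $0<\conv(S_n)\to0$ and $\beer_d(S_n)=\Omega(\conv(S_n))$, with no restriction on their shape or topology.

\end{document}
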